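# A short proof of the concentration–compactness theorem for the fractional Q-curvature equation in dimension three

Claude

*Autonomous unpublished manuscript*

**Abstract.** DelaTorre, González, Hyder and Martinazzi proved a concentration–compactness alternative for $(-\Delta)^{3/2}u=Qe^{3u}$ on domains of $\mathbb R^3$. We give a short elementary proof. It needs no uniqueness theorem for the extension problem, no propagation of estimates along chains of balls, no exponential integrability estimate and no theory of analytic sets. With small changes it also works in every odd dimension $n\ge3$.

## 1. The theorem

Write $X=(x,y)\in\mathbb R^3\times\mathbb R$, identify $\mathbb R^3$ with $\{y=0\}$, and let $B_r(x)$ denote a ball in $\mathbb R^3$. For $\xi\in\mathbb R^3$ and $y>0$ put

$$w(\xi)=\frac1{1+|\xi|^6},\qquad P(X,\xi)=\frac4{\pi^2}\,\frac{y^3}{|X-\xi|^6}.$$

A function $U\in C^0(\overline{\mathbb R^4_+})$ with trace $u=U(\cdot,0)$ is *representable* if $\int|u|w<\infty$ and $U(X)=\int P(X,\xi)u(\xi)\,d\xi$ in $\mathbb R^4_+$. Set $\mathcal L_{3/2}U=\frac12\lim_{y\downarrow0}\partial_y\Delta U$. Boundary values of derivatives are taken in the sense of distributions, which includes classical solutions. Constants $C$ never depend on $k$.

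**Theorem 1** ([DGHM, Theorem 1.5]). *Let $\Sigma\subset\mathbb R^3$ be a nonempty open set. Let $U_k\in C^0(\overline{\mathbb R^4_+})$ be representable, with traces $u_k$, and suppose that*

$$\Delta^2U_k=0\ \text{ in }\mathbb R^4_+,\qquad \partial_yU_k=0\ \text{ on }\mathbb R^3,\qquad \mathcal L_{3/2}U_k=f_k:=Q_ke^{3u_k}\ \text{ on }\Sigma, \tag{1}$$

$$\|Q_k\|_{L^\infty(\Sigma)}+\int_\Sigma e^{3u_k}+\int_{\mathbb R^3}u_k^+w\le C. \tag{2}$$

*Then the set*

$$S_1=\Big\{x\in\Sigma:\ \lim_{\varepsilon\downarrow0}\liminf_{k\to\infty}\int_{B_\varepsilon(x)}|f_k|\ge2\pi^2\Big\}$$

*is finite. After passing to a subsequence, and forming $S_1$ along it, one of the following holds for all $\alpha\in[0,1)$.*

*(i) $U_k$ converges in $C^{2,\alpha}_{\rm loc}(\mathbb R^4_+\cup(\Sigma\setminus S_1))$.*

*(ii) There are numbers $\beta_k\to\infty$ and a function $\Phi\in C^\infty(\mathbb R^4_+\cup\Sigma)$ with*

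$$\Delta^2\Phi=0,\quad\Phi<0\quad\text{in }\mathbb R^4_+,\qquad\quad \partial_y\Phi=\mathcal L_{3/2}\Phi=0\quad\text{on }\Sigma,$$

*such that*

$$U_k/\beta_k\to\Phi\quad\text{in }C^{2,\alpha}_{\rm loc}\big((\mathbb R^4_+\cup\Sigma)\setminus(S_1\cup S_\Phi)\big),\qquad S_\Phi:=\{x\in\Sigma:\Phi(x,0)=0\}.$$

*The set $S_\Phi$ is locally contained in a smooth surface. In particular, its Hausdorff dimension is at most $2$.*

In [DGHM], $\Sigma$ is a smoothly bounded domain, the $Q_k$ are continuous, and only the dimension bound is stated for $S_\Phi$. We have made explicit two conventions that are left implicit there: the sense of the boundary limits, and forming $S_1$ along the subsequence. Section 3 shows why they are needed.

### Previous work

Brezis and Merle [BM] proved the two-dimensional alternative. Adimurthi, Robert and Struwe [ARS] treated dimension four, and Martinazzi [M] all even dimensions. The only earlier proof of Theorem 1 that I know is the original one. Hyder [H1] quotes the theorem and refines case (ii) under stronger assumptions on $Q_k$.

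### What is new

Like [DGHM], we split $U_k$ into a logarithmic potential $V_k$ and a biharmonic function $H_k$. We then make three changes.

1. **Normalize by the weighted norm of the data.** In [DGHM], $\beta_k$ is the $L^1$ norm of $H_k$ on one ball. Bounds are propagated along chains of balls, in two separate cases, and $\beta_k$ is then compared with a weighted norm of the trace of $H_k$. That comparison needs a Poisson representation of $H_k$, which comes from a uniqueness theorem proved by a reflection formula and Liouville's theorem. We take $\beta_k=1+\int|u_k|w$ from the start. Compactness then follows from Fubini's theorem, and $\Phi<0$ from one inequality. We never represent $H_k$.

2. **Use the second-order equation $y\Delta U=2\partial_yU$.** In [DGHM], the bound on $S_\Phi$ comes from comparing two boundary asymptotics, of orders $r^3$ and $r^4$, and then using the dimension of analytic sets. The second-order equation gives $\Delta_x\Phi<0$ on $S_\Phi$ directly, so the implicit function theorem suffices. The equation is the hyperbolic Laplace equation. It appears in [CG] and in [DGHM, Section 5], but is not applied there to the blow-up limit. The mean value argument that we combine with it is the one used in [ARS, M, DGHM].

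3. **Bound $u_k$ at one point.** A single inequality at a weighted maximum point replaces the Brezis–Merle estimate and the $L^p$ bootstrap. This choice of point is a standard device [ARS, M], and [H1] splits the potential at the same scale. We keep the exact constant in that splitting, and the estimate then closes without a blow-up argument.

No result of [DGHM] is used. We need three textbook facts about $\Delta^2$ in $\mathbb R^4$.

* **(F1)** $\Delta^2\log(1/|X|)=8\pi^2\delta_0$.
* **(F2)** Biharmonic distributions are smooth. A sequence of them that is bounded in $L^1_{\rm loc}$ has a subsequence converging in $C^\infty_{\rm loc}$.
* **(F3)** If $H$ is biharmonic near $X_0$, its mean over a small sphere of radius $r$ about $X_0$ is $H(X_0)+\frac{r^2}8\Delta H(X_0)$.

## 2. Proof of Theorem 1

By (2), $\|f_k\|_{L^1(\Sigma)}\le C$. Taking disjoint balls shows that $S_1$ has at most $C/2\pi^2$ points, for the sequence and for any subsequence. Pass to a subsequence along which $|f_k|\,dx$ converges weakly-$*$ to a measure $\mu$ on $\Sigma$. Then $S_1=\{x:\mu(\{x\})\ge2\pi^2\}$, and further extractions do not change this set.

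### Step 1. Splitting

Extend $U_k$ evenly in $y$, and let $D=\{y\ne0\}\cup\Sigma$, an open subset of $\mathbb R^4$. By (1), the functions $U_k$, $\partial_yU_k$ and $\Delta U_k$ do not jump across $\Sigma$, while $\partial_y\Delta U_k$ jumps by $4f_k$. Thus

$$\Delta^2U_k=4f_k(x)\,\delta_0(y)\quad\text{in }D. \tag{3}$$

(To check this with distributional boundary values, take $\eta\in C_c^\infty(\Sigma)$. The even continuous function $g(y)=\int U_k(x,y)\eta(x)\,dx$ has $g'(0\pm)=0$ and $g'''(0\pm)=\pm2\int f_k\eta$. So $g$ is $C^2$, and $g'''$ jumps by $4\int f_k\eta$.)

Define

$$V_k(X)=\frac1{2\pi^2}\int_\Sigma\log\frac{1+|\xi|}{|X-\xi|}\,f_k(\xi)\,d\xi,\qquad H_k=U_k-V_k .$$

Both functions are even in $y$ and continuous in $D$. By (3) and (F1), $H_k$ is biharmonic in $D$. The logarithm in the integrand differs from $\log^+\frac1{|X-\xi|}$ by at most $\log(2+|X|)$. Hence, for $X$ in a bounded set,

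$$|V_k(X)|\le C+\frac1{2\pi^2}\int_\Sigma\log^+\frac1{|X-\xi|}\,|f_k(\xi)|\,d\xi. \tag{4}$$

In particular, $(V_k)$ is bounded in $L^1_{\rm loc}(\mathbb R^4)$ and at each point of $\mathbb R^4_+$.

### Step 2. Compactness of $H_k/\beta_k$

Put

$$\beta_k=1+\int_{\mathbb R^3}|u_k|\,w .$$

For $0<y<R$ we have

$$\int_{|x|<R}P\big((x,y),\xi\big)\,dx\le C_R\,w(\xi). \tag{5}$$

Indeed, the integral over all $x\in\mathbb R^3$ equals $1$, and the integrand is at most $CR^3|\xi|^{-6}$ when $|\xi|\ge2R$.

By (5) and Fubini's theorem, $U_k/\beta_k$ is bounded in $L^1_{\rm loc}(\mathbb R^4)$. Therefore so is $H_k/\beta_k$. By (F2), along a subsequence,

$$\beta_k\to\beta\in[1,\infty],\qquad H_k/\beta_k\to\Phi\quad\text{in }C^\infty_{\rm loc}(D). \tag{6}$$

The limit $\Phi$ is biharmonic and even in $y$. Evenness gives $\partial_y\Phi=\partial_y\Delta\Phi=0$ on $\Sigma$.

### Step 3. The sign and the zeros of $\Phi$ when $\beta=\infty$

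If $\beta=\infty$, the bounds on $V_k$ show that $U_k/\beta_k\to\Phi$ in $\mathbb R^4_+$, both pointwise and in $L^1_{\rm loc}$.

For fixed $X\in\mathbb R^4_+$ there are constants $c_X,C_X>0$ with $c_Xw\le P(X,\cdot)\le C_Xw$. Since $u_k=2u_k^+-|u_k|$,

$$U_k(X)\le2C_X\int u_k^+w-c_X(\beta_k-1).$$

Divide by $\beta_k$ and use (2). This gives $\Phi(X)\le-c_X<0$. Thus $\Phi<0$ for $y\ne0$, and $\Phi\le0$ in $D$.

Next, direct differentiation gives

$$y\,\Delta\frac{y^3}{|X|^6}=\frac{6y^2}{|X|^6}-\frac{12y^4}{|X|^8}=2\,\partial_y\frac{y^3}{|X|^6}.$$

So every representable function satisfies

$$y\,\Delta U=2\,\partial_yU\quad\text{in }\mathbb R^4_+, \tag{7}$$

and so does the limit $\Phi$. Divide (7) for $\Phi$ by $y$ and let $y\downarrow0$. We get $\Delta\Phi=2\partial_y^2\Phi$ on $\Sigma$, that is,

$$\Delta_x\Phi=\tfrac12\Delta\Phi\quad\text{on }\Sigma.$$

Let $x_0\in S_\Phi$. The means of $\Phi$ over small spheres about $(x_0,0)$ are negative, so (F3) gives $\Delta\Phi(x_0,0)<0$. Hence $\partial_{x_i}^2\Phi(x_0,0)<0$ for some $i\in\{1,2,3\}$. Every point of $S_\Phi$ is a maximum of $\Phi$, so

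$$S_\Phi\subset\{x\in\Sigma:\partial_{x_i}\Phi(x,0)=0\}.$$

By the implicit function theorem, the set on the right is a smooth surface near $x_0$.

### Step 4. An upper bound for $u_k$

Let $S=S_1$ if $\beta<\infty$, and $S=S_1\cup S_\Phi$ if $\beta=\infty$. We claim that $u_k\le C$ near each $x_0\in\Sigma\setminus S$.

There are $r,\theta\in(0,1)$ with $\overline{B_{2r}(x_0)}\subset\Sigma$ such that, for large $k$,

$$\int_{B_{2r}(x_0)}|f_k|\le2\pi^2\theta,\qquad H_k\le C\ \text{ on }B:=B_r(x_0).$$

The first bound holds because $\mu(\{x_0\})<2\pi^2$. The second follows from (6), because either $\beta<\infty$ or $\Phi(x_0,0)<0$.

Let $z\in B$ and $0<\rho\le r$, and apply (4) at $z$. The part of the integral outside $B_{2r}(x_0)$ is bounded. Inside, use $\log^+\frac1t\le\log\frac1\rho+\log^+\frac\rho t$, together with $|f_k|\le Ce^{3u_k}$ and $\int_{B_\rho(0)}\log\frac\rho{|\xi|}\,d\xi=C\rho^3$. Since $u_k=H_k+V_k$ on $B$, we obtain

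$$u_k(z)\le C+\theta\log\frac1\rho+C\rho^3\sup_{B_\rho(z)}e^{3u_k}, \tag{8}$$

with $C$ independent of $z$ and $\rho$.

Let $d(x)=r-|x-x_0|$. Choose $z\in B$ where $d\,e^{u_k}$ attains its maximum $M_k$ over $\overline B$. Suppose $M_k>2$, and take

$$\rho=e^{-u_k(z)}=d(z)/M_k<d(z)/2 .$$

On $B_\rho(z)$ we have $d\ge d(z)/2$, hence $e^{u_k}\le2/\rho$. So (8) becomes

$$u_k(z)\le C+\theta\,u_k(z),$$

and $M_k\le e^{u_k(z)}\le e^{C/(1-\theta)}$. Thus $(M_k)$ is bounded. Since $e^{u_k}\le2M_k/r$ on $B_{r/2}(x_0)$, the claim follows.

### Step 5. Conclusion

By Step 4, $(f_k)$ is bounded in $L^\infty_{\rm loc}(\Sigma\setminus S)$ as well as in $L^1(\Sigma)$. It follows that

$$(V_k)\ \text{ is bounded in }C^{2,\alpha}_{\rm loc}(D\setminus S)\quad\text{for every }\alpha<1. \tag{9}$$

This is the usual potential estimate. Near a given point of $D\setminus S$, the part of $f_k$ at positive distance contributes a function bounded in every $C^j$. The remaining part of $f_k$ is uniformly bounded. For it, use that $L(X)=\log|X-\xi|$ satisfies $|\nabla^jL(X)|\le C|x-\xi|^{-j}$ for $j=1,2$, and

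$$|\nabla^2L(X)-\nabla^2L(X')|\le C|X-X'|^\alpha\big(|x-\xi|^{-2-\alpha}+|x'-\xi|^{-2-\alpha}\big).$$

The last inequality follows from the mean value theorem if $2|X-X'|\le\min(|X-\xi|,|X'-\xi|)$, and from the triangle inequality otherwise. All these bounds are locally integrable in $\xi\in\mathbb R^3$, since $2+\alpha<3$. This proves (9).

If $\beta<\infty$, then $H_k\to\beta\Phi$ in $C^\infty_{\rm loc}(D)$. By (9) and the Arzelà–Ascoli theorem, a subsequence of $U_k=H_k+V_k$ converges in $C^{2,\alpha}_{\rm loc}(D\setminus S_1)$ for all $\alpha<1$. This is (i).

If $\beta=\infty$, then (6) and (9) give $U_k/\beta_k\to\Phi$ in $C^{2,\alpha}_{\rm loc}(D\setminus S)$. Steps 2 and 3 give the stated properties of $\Phi$. This is (ii). ∎

## 3. Two remarks on the statement

These remarks are not used in the proof.

**The set $S_1$ must be formed along the subsequence.** Take the spherical solutions

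$$u_k(x)=\log\frac{2k}{1+k^2|x-a_k|^2},\qquad Q_k=2,$$

with $a_k$ alternating between two points of $\Sigma$. They have fixed volume and $u_k\le\log\frac1{|x-a_k|}$, so (2) holds. The full sequence has $S_1=\emptyset$.

Every subsequence has a further one with $a_k=a$ constant. Along it, $u_k(a)\to+\infty$ and $u_k(x)=-\log k+O(1)$ for $x\ne a$. So (i) fails with $S_1=\emptyset$. In (ii), $\Phi$ would equal a negative constant on the dense set $\Sigma\setminus(S_\Phi\cup\{a\})$, hence on $\Sigma$. Then $S_\Phi=\emptyset$, and convergence at $a$ would contradict $u_k(a)>0$.

If $|f_k|\,dx$ already converges weakly-$*$, the proof above gives the theorem with the set $S_1$ of the original sequence.

**Limits along vertical lines alone do not suffice in (1).** The function $U=x_1\log(x_1^2+y^2)$ is biharmonic and solves (7). It is representable, by the maximum principle for (7) with the barrier $|x|^2+3y^2$. Both $\partial_yU$ and $\partial_y\Delta U$ tend to $0$ as $y\downarrow0$ for each fixed $x$. Yet its trace is not $C^1$, so on the unit ball the constant sequence $U_k=U$ satisfies neither alternative.

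The equation enters our proof only through (3). The weak formulation given in [DGHM] also yields (3), by integration by parts. So does the distributional equation $(-\Delta)^{3/2}u_k=f_k$, as the next section shows.

## 4. All odd dimensions

The authors of [DGHM] expected a similar theorem in higher dimensions. The proof above gives one.

Let $n=2m+1\ge3$, and now put

$$\gamma_n=\frac{(n-1)!\,|\mathbb S^n|}2,\qquad w(\xi)=\frac1{1+|\xi|^{2n}},\qquad P(X,\xi)=\frac{2^n}{|\mathbb S^n|}\,\frac{|y|^n}{|X-\xi|^{2n}}.$$

We use the following standard facts (see [M, H2]).

* $(-\Delta)^{m+1}\log(1/|X|)=\gamma_{n+1}\delta_0$ in $\mathbb R^{n+1}$.
* Polyharmonic functions satisfy (F2) and are real analytic.
* $|(-\Delta)^{n/2}\eta|\le C_\eta w$ for $\eta\in C_c^\infty(\mathbb R^n)$.
* The spherical solution $u=\log\frac2{1+|x|^2}$ satisfies $(-\Delta)^{n/2}u=(n-1)!\,e^{nu}$ in $\mathbb R^n$.

For $u\in L^1(w\,dx)$, the equation $(-\Delta)^{n/2}u=f$ in $\Sigma$ means that $\int u\,(-\Delta)^{n/2}\eta=\int f\eta$ for all $\eta\in C_c^\infty(\Sigma)$.

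**Theorem 2.** *Let $\Sigma\subset\mathbb R^n$ be a nonempty open set and $D=\{y\neq0\}\cup\Sigma\subset\mathbb R^{n+1}$. Suppose that $u_k\in C^0(\mathbb R^n)\cap L^1(w\,dx)$ satisfy*

$$(-\Delta)^{n/2}u_k=f_k:=Q_ke^{nu_k}\ \text{ in }\Sigma,\qquad\|Q_k\|_{L^\infty(\Sigma)}+\int_\Sigma e^{nu_k}+\int_{\mathbb R^n}u_k^+w\le C.$$

*Let $U_k=\int P(\cdot,\xi)u_k(\xi)\,d\xi$, extended by $u_k$ on $\{y=0\}$. Define $S_1$ as before, with $\gamma_n$ in place of $2\pi^2$. Then $S_1$ is finite. After passing to a subsequence, and forming $S_1$ along it, one of the following holds for all $\alpha\in[0,1)$.*

*(i) $U_k$ converges in $C^{n-1,\alpha}_{\rm loc}(D\setminus S_1)$.*

*(ii) There are $\beta_k\to\infty$ and $\Phi\in C^\infty(D)$, even in $y$, with $\Delta^{m+1}\Phi=0$ and $\Phi<0$ for $y\ne0$, such that $U_k/\beta_k\to\Phi$ in $C^{n-1,\alpha}_{\rm loc}(D\setminus(S_1\cup S_\Phi))$. The zero set $S_\Phi\subset\Sigma$ has Hausdorff dimension at most $n-1$.*

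*Proof.* The functions $U_k$ are continuous because $P$ is an approximate identity. Follow Section 2, with $\gamma_n$ in place of $2\pi^2$, exponent $n$ in place of $3$ in Step 4, and derivatives up to order $n-1$ in Step 5. Two points need a different argument.

*The function $H_k=U_k-V_k$ is polyharmonic in $D$.* Rescaling the equation of the spherical solution gives

$$(-\Delta_\xi)^{n/2}\log\frac1{|X-\xi|}=\gamma_nP(X,\xi)\qquad(y\ne0).$$

Let $\psi\in C_c^\infty(D)$, and put $g=(-\Delta)^{m+1}\psi$ and $\eta=\psi(\cdot,0)\in C_c^\infty(\Sigma)$. Then

$$\gamma_{n+1}\eta(\xi)=\int\log\frac1{|X-\xi|}\,g(X)\,dX .$$

Apply $(-\Delta_\xi)^{n/2}$ under the integral. This is justified by pairing with a test function and using Fubini's theorem. We get

$$\gamma_{n+1}(-\Delta)^{n/2}\eta(\xi)=\gamma_n\int P(X,\xi)\,g(X)\,dX .$$

Integrate the last identity against $u_k$, using the analogue of (5), and the preceding one against $f_k$. Since $\int g=0$, the results are

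$$\gamma_n\int U_k\,g=\gamma_{n+1}\int f_k\eta=\gamma_n\int V_k\,g .$$

Hence $\Delta^{m+1}H_k=0$ in $D$.

*The dimension of $S_\Phi$.* Differentiating the kernel shows that (7) becomes $y\Delta U=(n-1)\partial_yU$, and $\Phi$ again inherits this equation. Near a point of $\Sigma$, expand the even analytic function $\Phi$ as $\sum_{j\ge0}a_j(x)y^{2j}$. The equation gives

$$2j(n-2j)\,a_j=\Delta_xa_{j-1}\qquad(j\ge1).$$

Since $n$ is odd, the coefficient on the left is never zero. If $a_0=\Phi(\cdot,0)$ vanished to infinite order at a point, then so would every $a_j$. Then $\Phi$ would vanish nearby, contradicting $\Phi<0$ for $y\ne0$.

So every zero of $a_0$ has finite order. As in [M], it follows that $S_\Phi$ is covered by the countably many smooth hypersurfaces $\{\partial^\sigma a_0=0,\ \nabla\partial^\sigma a_0\ne0\}$, where $\sigma$ ranges over all multi-indices. ∎
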